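\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[linesnumbered,boxruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}
\setlist[enumerate]{label=(\arabic*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ot}{\tilde{O}}
\DontPrintSemicolon
\SetKw{KwDownTo}{downto}

\title{Shorter Proofs for Directed Single/Dual-Failure Replacement Paths\\ via Cutting at a Separator Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harada and Terao recently gave combinatorial algorithms for replacement paths in unweighted directed graphs with $n$ vertices and $m$ edges: a deterministic $O(m\sqrt n)$-time algorithm for one edge failure, and a randomized $\Ot(n^{3-1/4})$-time algorithm for two. We give simpler proofs of both results.

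For one failure, we show that a single formula covers all replacement paths. There is no need to classify detours or to search backwards.

For two failures, the main difficulty is a pair of failed edges far apart on the shortest path. The previous proof works out the possible shapes of a canonical replacement path, in four cases and two subcases. We replace this analysis by one observation: every surviving path alternates between two graphs, each containing only one failed edge, and it switches between them at a small set of vertices. Canonical paths disappear from the whole argument. The proof is self-contained, assuming only breadth-first search and the algorithms of Dijkstra and Floyd--Warshall.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an unweighted directed graph with $n$ vertices and $m$ edges, and let $s,t\in V$. The \emph{replacement paths} (RP) problem is to find the $s$--$t$ distance after the failure of each single edge. In the \emph{dual-failure} version (2-FRP), any two edges may fail. We consider combinatorial algorithms, meaning those that avoid fast matrix multiplication. The notation $\Ot(\cdot)$ suppresses factors polylogarithmic in $n$.

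Roditty and Zwick~\cite{RZ12} solved RP in $\Ot(m\sqrt n)$ randomized time, and Alon, Chechik, and Cohen~\cite{ACC19} derandomized their algorithm. A polynomial improvement would refute the combinatorial Boolean matrix multiplication conjecture~\cite{VW18}. For 2-FRP, Vassilevska Williams, Woldeghebriel, and Xu~\cite{VWX22} gave an $\Ot(n^3)$-time algorithm, which allows weights, and a lower bound of $n^{8/3-o(1)}$ under the same conjecture. The first subcubic combinatorial bound, $\Ot(n^{3-1/18})$, is due to Chechik and Zhang~\cite{CZ24}. Harada and Terao~\cite{HT26a} then improved the bounds for both problems by introducing \emph{modulo-layer hitting sets}.

\subsection{Our Results}

We reprove both theorems of~\cite{HT26a} with the same bounds.

\begin{theorem}\label{thm:rp}
On unweighted directed graphs, RP can be solved deterministically and combinatorially in $O(m\sqrt n)$ time.
\end{theorem}

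\begin{theorem}\label{thm:2frp}
On unweighted directed graphs, 2-FRP can be solved combinatorially in $\Ot(n^{3-1/4})$ time, with all answers correct with high probability.
\end{theorem}

The new ingredients are a formula for RP (Lemma~\ref{lem:rp}) and an alternation lemma for 2-FRP (Lemma~\ref{lem:alt}). Each is proved in a paragraph, by cutting a path where it climbs into a thin BFS layer. Table~\ref{tab:compare} lists what they and our smaller changes remove.

From~\cite{HT26a} we keep the hitting set, the division of failure pairs into three kinds, and the two block lengths. Sections~\ref{sec:one} and~\ref{sec:same} are shortened versions of the corresponding arguments there. That paper also calls two outside algorithms. We prove what we need of both in Section~\ref{sec:prelim}, following Harada and Izumi~\cite{HI26} and a later paper of Harada and Terao~\cite{HT26b}.

\begin{table}[ht]
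\centering\small
\caption{The two proofs compared. SSRP stands for single source replacement paths.}\label{tab:compare}
\begin{tabular}{@{}p{0.19\textwidth}p{0.43\textwidth}p{0.31\textwidth}@{}}
\toprule
\textbf{Part} & \textbf{Harada and Terao~\cite{HT26a}} & \textbf{This paper}\\
\midrule
RP & two kinds of detours; forward and backward searches; three families of running minima & one formula; forward searches; one family of running minima\\
\addlinespace
2-FRP, same block & canonical paths; five edge types; a separate lemma for detour lengths & one cut of an arbitrary path at the terminals\\
\addlinespace
2-FRP, different blocks & canonical paths; four cases and two subcases; six families of SSRP instances & one lemma without cases; two families of SSRP instances\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Additional Related Work}

The paper~\cite{HT26b} solves weighted 2-FRP in $O(n^3)$ time by a simple recursion, and also treats more failures. It can replace the call to~\cite{VWX22} in~\cite{HT26a}, but it leaves the case analysis there unchanged. Directed SSRP was solved in $\Ot(m\sqrt n+n^2)$ time by Chechik and Magen~\cite{CM20}. The multiple source algorithm of~\cite{HI26} builds on the undirected one of Gupta, Jain, and Modi~\cite{GJM20}. For undirected graphs, Nogler and Vassilevska Williams~\cite{NV26} reduce 2-FRP to SSRP.

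\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We assume that $G$ is simple and that every vertex is reachable from $s$, since other vertices are irrelevant. Thus $n-1\le m<n^2$. Fix a shortest $s$--$t$ path $\pi=\langle v_0,\dots,v_k\rangle$, and put $e_i:=(v_i,v_{i+1})$ and $H:=G\setminus E(\pi)$. The \emph{layer} $\Lambda_i$ is the set of vertices at distance $i$ from $s$, so $v_i\in\Lambda_i$. An edge goes up by at most one layer, but it may go down by any number.

A path $P$ has $|P|$ edges, and $P[x,y]$ is its part from $x$ to $y$. We write $\dist_D(x,y)$ for the distance in a graph $D$; it is $\infty$ if $D$ has no $x$--$y$ path. The edges of auxiliary weighted graphs are called \emph{arcs}, and arcs of infinite weight are omitted. \emph{With high probability} means with probability at least $1-n^{-c}$, for any desired constant $c$.

\subsection{Replacement Paths and Variants}\label{sec:variants}

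RP asks for $\dist_{G\setminus e}(s,t)$ for all $e\in E$, and only the edges of $\pi$ matter. For $e\in E(\pi)$, fix a shortest $s$--$t$ path $\rho_e$ in $G\setminus e$. If there is none, every failure set containing $e$ has answer $\infty$.

2-FRP asks for $\dist_{G\setminus\{e,e'\}}(s,t)$ for all $e,e'\in E$. If both edges are off $\pi$, the answer is $k$. If $e\in E(\pi)$ and $e'\notin E(\rho_e)$, it is $|\rho_e|$. As in~\cite{VWX22,HT26a}, the output therefore consists of the answers for the $O(n^2)$ pairs with $e\in E(\pi)$ and $e'\in E(\pi)\cup E(\rho_e)$.

\subsection{Multiple Source Replacement Paths}

The next lemma is the dense case of the theorem of Harada and Izumi~\cite{HI26}. The proof is theirs, except that prefixes of one random sequence replace the levels of landmarks used in~\cite{GJM20,HI26}.

\begin{lemma}[\cite{HI26}]\label{lem:msrp}
Let $D$ be a simple unweighted directed graph with $N\le n$ vertices, of which $\sigma\ge1$ are sources. With high probability, the vectors $\dist_{D\setminus e}(x,\cdot)$ for all sources $x$ and all edges $e$ can be computed in $\Ot(\sigma^{1/2}N^{5/2})$ time. At most $N$ vectors are stored per source, and the one for a given $(x,e)$ is located in $O(1)$ time.
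\end{lemma}

\begin{proof}
Compute a BFS tree from each source $x$. We store one vector for each tree edge, and use $\dist_D(x,\cdot)$ for all other edges. Let $\lambda:=\sqrt{N/\sigma}$ and let $\kappa$ be a large constant. Draw a sequence of independent uniform vertices of $D$, and let $Y_\ell$ consist of its first $\lceil\kappa(N/\ell)\ln n\rceil$ terms. Run a BFS from each vertex of $Y_\lambda$, in $\Ot(N^3/\lambda)$ time in total.

Fix $x$ and a tree edge $e$ with head $w$. For $v$ in the subtree of $w$, put $\ell(v):=\dist_D(w,v)$, which is the difference of their depths. Run Dijkstra's algorithm from $x$ in the graph $D_e$ with the following arcs into each vertex $v$:
\begin{enumerate}
\item if $v$ is outside the subtree, an arc $(x,v)$ of weight $\dist_D(x,v)$;
\item if $\ell(v)\le\lambda$, the edges of $D\setminus e$ entering $v$, with weight $1$;
\item if $\ell(v)>\lambda$, an arc $(y,v)$ of weight $\dist_D(y,v)$ for each $y\in Y_{\ell(v)}$ with $\dist_D(y,v)\le\ell(v)$.
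\end{enumerate}
Every arc stands for a path of the same length in $D\setminus e$. In (3), this is because a path reaching $v$ through $e$ has more than $\ell(v)$ edges.

Conversely, let $P$ be a shortest $x$--$v$ path in $D\setminus e$, fixed before the sampling. We show $\dist_{D_e}(x,v)\le|P|$ by induction on $|P|$. Case (1) is immediate, and in case (2) we apply induction to the predecessor of $v$ on $P$. In case (3) we have $|P|>\ell:=\ell(v)$. The set $Y_\ell$ misses the last $\ell$ vertices before $v$ on $P$ with probability at most $(1-\ell/N)^{\kappa(N/\ell)\ln n}\le n^{-\kappa}$. If it contains one of them, say $y$, then the arc $(y,v)$ is present with weight at most $|P[y,v]|$, and we apply induction to $y$. A union bound over the at most $n^3$ triples $(x,e,v)$ gives correctness.

For fixed $x$ and $v$, different tree edges above $v$ give different values of $\ell(v)$. Summed over all $e$, the number of arcs considered for $v$ is thus at most $N+(\lambda+1)N+\sum_{\lambda<\ell<N}|Y_\ell|=\Ot(\lambda N)$. The total time is $\Ot(N^3/\lambda+\sigma\lambda N^2)=\Ot(\sigma^{1/2}N^{5/2})$.
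\end{proof}

\subsection{Two Failures in a Small Weighted Graph}

The following recursion is that of~\cite{HT26b} in the easy situation where few edges can fail. Shrinking a graph to the endpoints of the edges that may change is a standard device in offline dynamic algorithms; see, e.g.,~\cite{CGHPS20}.

\begin{lemma}\label{lem:small}
Let $K$ be a directed multigraph with $N$ vertices, $O(N^2)$ arcs, and nonnegative weights. Let $s,t\in V(K)$, and let $I,J$ be sets of at most $N$ arcs each. The values $\dist_{K\setminus\{e,e'\}}(s,t)$ for all $e\in I$ and $e'\in J$ can be computed in $O(N^3)$ time.
\end{lemma}

\begin{proof}
Run Floyd--Warshall on $K\setminus(I\cup J)$. Form a graph $K'$ on $s$, $t$, and the endpoints of the arcs of $I\cup J$. It contains $I\cup J$ and, for every ordered pair $x,y$ of its vertices, a new arc of weight $\dist_{K\setminus(I\cup J)}(x,y)$. Cutting a path at its arcs in $I\cup J$ shows that $K'$ has the same answers as $K$. If $|I|,|J|\le1$, then $K'$ has constant size and we are done. Otherwise, halve $I$ and $J$ and recurse on $K'$ with each pair of nonempty halves. There are at most $4^d$ calls at depth $d$, each receiving a graph with $O(N/2^d)$ vertices, and $\sum_d4^d(N/2^d)^3=O(N^3)$.
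\end{proof}

\section{A Single Formula for RP}\label{sec:rp}

\paragraph*{Previous approaches.}
The algorithms of~\cite{RZ12,ACC19,HT26a} write a replacement path as a prefix of $\pi$, a detour in $H$, and a suffix of $\pi$. Detours through a set of pivots are found by searching to and from the pivots. The other detours need a second procedure.

\paragraph*{Overview of our approach.}
We ignore where the path leaves $\pi$. When $e_i$ fails, the distances to $\Lambda_i$ do not change, so a BFS can be restarted from that layer. After at most $\lceil\sqrt n\rceil$ further layers, every path to $t$ has met a pivot, possibly one on $\pi$. From there we finish with precomputed distances and the suffix minima used in the earlier algorithms.

\subsection{Modulo-Layer Hitting Set and Blocks}\label{sec:blocks}

We recall the construction of~\cite{HT26a}, with the blocks made disjoint. Given an integer $L\ge1$, choose $h\in\{0,\dots,L-1\}$ so that the layers $\Lambda_i$ with $i\equiv h\pmod L$ have the smallest total size. For $q\ge0$, define the \emph{separator layer} $U_q$ and the \emph{block} $V_q$ by
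\[
U_q:=\Lambda_{h+qL},\qquad V_q:=\bigcup_{h+(q-1)L\,\le\, i\,<\,h+qL}\Lambda_i,
\]
where layers of negative index are empty. Thus $U_q$ lies immediately above $V_q$ and is the lowest layer of $V_{q+1}$. The \emph{pivots} are the vertices of $\mathcal R:=\{s,t\}\cup\bigcup_qU_q$. By averaging, $\sum_q|U_q|\le n/L$. The blocks partition $V$, at most $n/L+2$ of them are nonempty, and each contains at most $L$ vertices of $\pi$. One BFS computes all of this.

\begin{lemma}\label{lem:climb}
An edge leaving $V_0\cup\dots\cup V_q$ has its head in $U_q$. Consequently, a path without pivots that ends in a block no lower than the one where it starts lies in a single block.
\end{lemma}

\begin{proof}
The first claim holds because an edge goes up by at most one layer. It implies that the block index never increases along a path without pivots, which gives the second.
\end{proof}

\subsection{Overall Algorithm and Its Running Time}

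For $0\le i<k$, let $V_q$ be the block containing $v_i$, and let $G_i$ consist of the edges of $G\setminus e_i$ whose tails lie in $V_q$. For a pivot $r$, put
\[
\alpha_i(r):=i+\min_{x\in\Lambda_i}\dist_{G_i}(x,r),\qquad
\beta_i(r):=\min_{b>i}\{\dist_H(r,v_b)+k-b\}.
\]

\begin{lemma}\label{lem:rp}
$\dist_{G\setminus e_i}(s,t)=\min_{r\in\mathcal R}\{\alpha_i(r)+\beta_i(r)\}$.
\end{lemma}

\begin{proof}
A shortest path from $s$ to a vertex of $\Lambda_i$ avoids $e_i$, and so do $G_i$, $H$, and $\pi[v_b,t]$ for $b>i$. Hence each finite term is the length of an $s$--$t$ walk in $G\setminus e_i$.

Conversely, let $P$ be an $s$--$t$ path in $G\setminus e_i$. Let $x$ be its last vertex in $\Lambda_0\cup\dots\cup\Lambda_i$. Then $x\in\Lambda_i$, and all later vertices are in higher layers. Let $r$ be the first vertex after $x$ that equals $t$ or lies outside $V_q$. By Lemma~\ref{lem:climb}, $r$ is a pivot. Since $P[x,r]$ lies in $G_i$, we have $|P[s,r]|\ge\alpha_i(r)$. Let $v_b$ be the first vertex of $P[r,t]$ on $\pi$. Then $b>i$ and $P[r,v_b]$ lies in $H$, so $|P[r,t]|\ge\dist_H(r,v_b)+k-b\ge\beta_i(r)$.
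\end{proof}

\begin{algorithm}[ht]
\caption{Replacement paths.}\label{alg:rp}
Compute the blocks and pivots for $L=\lceil\sqrt n\rceil$\;
\lForEach{$r\in\mathcal R$}{run a BFS from $r$ in $H$ and set $\beta(r)\gets\infty$}
\For{$i\gets k-1$ \KwDownTo $0$}{
\lForEach{$r\in\mathcal R$}{$\beta(r)\gets\min\{\beta(r),\ \dist_H(r,v_{i+1})+k-i-1\}$}
Compute $\alpha_i$ by one BFS in $G_i$, started from all of $\Lambda_i$\;
Report $\min_{r\in\mathcal R}\{\alpha_i(r)+\beta(r)\}$ for $e_i$\;
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:rp}]
Algorithm~\ref{alg:rp} evaluates the formula of Lemma~\ref{lem:rp}. The searches from the pivots cost $O(m|\mathcal R|)$, and the minima cost $O(n|\mathcal R|)$. The search in $G_i$ scans only the vertices of one block and their outgoing edges. Each block is used for at most $L$ indices $i$, so these searches cost $O(mL)$ together. Both $L$ and $|\mathcal R|$ are $O(\sqrt n)$.
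\end{proof}

By recording minimizers and BFS parents, we also obtain all the paths $\rho_e$ in $O(n^2)$ extra time.

\section{A Shorter Proof for 2-FRP}\label{sec:2frp}

We first compute the paths $\rho_e$, which determine the pairs required in Section~\ref{sec:variants}. Section~\ref{sec:one} treats the pairs with one edge on $\pi$, and Section~\ref{sec:both} those with two. Each of these sections builds its own blocks and pivots and takes $\Ot(n^{11/4})$ time. Lemma~\ref{lem:msrp} is invoked $O(n)$ times, so all invocations succeed with high probability. Together, the two sections therefore prove Theorem~\ref{thm:2frp}.

\subsection{One Failed Edge on $\pi$}\label{sec:one}

Let $L:=\lceil\sqrt n\rceil$. We follow~\cite{HT26a}, but treat its two kinds of candidates as one. Call each $x\in\mathcal R\cup V(\pi)$ a \emph{hub}. Set $D_x:=H$ if $x$ is a pivot, and otherwise let $D_x$ be the subgraph of $H$ induced by the block of $x$. For $0\le i<k$, let $X_i$ consist of the pivots and the vertices of $\pi$ in the block of $v_i$. Then $|X_i|=O(\sqrt n)$.

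\begin{lemma}\label{lem:hub}
For $e'\notin E(\pi)$,
\[
\dist_{G\setminus\{e_i,e'\}}(s,t)=\min_{x\in X_i}\Bigl(\min_{a\le i}\{a+\dist_{D_x\setminus e'}(v_a,x)\}+\min_{b>i}\{\dist_{D_x\setminus e'}(x,v_b)+k-b\}\Bigr).
\]
\end{lemma}

\begin{proof}
Each finite term is the length of an $s$--$t$ walk avoiding both edges. Conversely, let $P$ be an $s$--$t$ path avoiding them. Let $v_a$ be its last vertex among $v_0,\dots,v_i$, and let $v_b$ be its next vertex on $\pi$. Then $b>i$, the path $Q:=P[v_a,v_b]$ lies in $H\setminus e'$, and $|P|\ge a+|Q|+k-b$. If $Q$ contains a pivot, let $x$ be that pivot. Otherwise, by Lemma~\ref{lem:climb}, $Q$ lies in one block, which contains $v_i$ because $a\le i<b$; let $x:=v_a$. Either way $x\in X_i$ lies on $Q$, and $Q$ is a path in $D_x\setminus e'$. So the term of $x$ is at most $|P|$.
\end{proof}

\paragraph*{Running time.}
Apply Lemma~\ref{lem:msrp} to $H$ with sources $\mathcal R$, to each $H[V_q]$ that meets $\pi$ with sources $V(\pi)\cap V_q$, and to the reverses of these graphs. Each call has $O(\sqrt n)$ sources and $\sum_q|V_q|^{5/2}\le n^{5/2}$, so this takes $\Ot(n^{11/4})$ time. It produces $O(|\mathcal R|n+\sum_qL|V_q|)=O(n^{3/2})$ distance vectors. For each vector, one $O(n)$-time scan along $\pi$ tabulates the corresponding inner minimum of Lemma~\ref{lem:hub} for all $i$. Each of the $O(n^2)$ required pairs is then answered in $O(|X_i|)=O(\sqrt n)$ time.

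\subsection{Two Failed Edges on $\pi$}\label{sec:both}

Now let $L:=\lceil n^{3/4}\rceil$, so there are $O(n^{1/4})$ pivots and nonempty blocks. Let $\gamma_q$ be the set of edges of $\pi$ with tail in $V_q$. These sets partition $E(\pi)$, and $|\gamma_q|\le L$. Fix $q$ with $\gamma_q\ne\emptyset$. We answer all pairs whose earlier edge $e$ lies in $\gamma_q$.

\subsubsection{Pairs within a Block}\label{sec:same}

As in~\cite{HT26a}, we pass to a small weighted graph. Keeping the pivots as vertices makes it simpler to build. Let $T:=\mathcal R\cup(V(\pi)\cap V_q)$ be the set of \emph{terminals}. It has size $O(L)$ and contains both ends of every edge of $\gamma_q$. The graph $K$ on $T$ contains the edges of $\gamma_q$, with weight $1$. For all $x,y\in T$, it has a further arc $(x,y)$, which never fails, of weight
\[
\dist_{G\setminus\gamma_q}(x,y)\ \text{ if $x$ or $y$ is a pivot},\qquad\dist_{H[V_q]}(x,y)\ \text{ otherwise}.
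\]

\begin{lemma}\label{lem:kernel}
For $e,e'\in\gamma_q$, we have $\dist_{G\setminus\{e,e'\}}(s,t)=\dist_{K\setminus\{e,e'\}}(s,t)$.
\end{lemma}

\begin{proof}
Every arc of $K\setminus\{e,e'\}$ stands for a path of the same length in $G\setminus\{e,e'\}$. Conversely, cut an $s$--$t$ path in $G\setminus\{e,e'\}$ at all its terminals. Each piece is a surviving edge of $\gamma_q$ or avoids $\gamma_q$. If neither end of a piece of the latter kind is a pivot, then it has no pivot at all and both its ends are in $V_q$, so it lies in $H[V_q]$ by Lemma~\ref{lem:climb}. Thus every piece is at least as long as a surviving arc with the same ends.
\end{proof}

\paragraph*{Running time.}
To build $K$, run a BFS to and from each pivot in $G\setminus\gamma_q$, and from each vertex of $V(\pi)\cap V_q$ in $H[V_q]$. Then apply Lemma~\ref{lem:small} with $I=J=\gamma_q$. The time is $O(n^{1/4}m+L|V_q|^2+L^3)$, which sums to $O(n^{11/4})$ over all blocks.

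\subsubsection{Pairs across Blocks}\label{sec:different}

Let $e\in\gamma_q$, and let $e'\in E(\pi)$ have its tail in a higher block. A replacement path may climb past $e$, fall back, and climb again, rejoining $\pi$ many times. Instead of determining the order of these events, we let Dijkstra's algorithm find it. Define
\[
G^-:=\text{the subgraph of edges with tail in }V_0\cup\dots\cup V_q,\qquad G^+:=G\setminus\gamma_q.
\]
Then $e'$ is absent from $G^-$, and $e$ is absent from $G^+$. Single-failure distances from pivots in a graph like $G^+$ were already used by Chechik and Zhang~\cite{CZ24}. The point here is that, together with those in $G^-$, they account for every path.

Let $Z$ consist of $s$, $t$, and the tails of the edges of $\gamma_q$. It is disjoint from $U_q$, since $t$ lies above $U_q$ and the rest of $Z$ lies below. Let $B_{e,e'}$ be the bipartite graph that has, for all $z\in Z$ and $u\in U_q$,
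\[
\text{an arc }(z,u)\text{ of weight }\dist_{G^-\setminus e}(z,u)\quad\text{and}\quad\text{an arc }(u,z)\text{ of weight }\dist_{G^+\setminus e'}(u,z).
\]

\begin{lemma}[Alternation]\label{lem:alt}
$\dist_{G\setminus\{e,e'\}}(s,t)=\dist_{B_{e,e'}}(s,t)$.
\end{lemma}

\begin{proof}
Both $G^-\setminus e$ and $G^+\setminus e'$ are subgraphs of $G\setminus\{e,e'\}$, so every arc stands for a surviving path of the same length.

Conversely, traverse an $s$--$t$ path in $G\setminus\{e,e'\}$ as follows, starting with $z=s$. From $z\in Z\setminus\{t\}$, walk until the path first leaves $V_0\cup\dots\cup V_q$. This happens because $t$ is in a higher block. The piece just traversed lies in $G^-\setminus e$, and by Lemma~\ref{lem:climb} it ends at some $u\in U_q$. From $u$, walk to the next vertex of $Z$, which exists because $t\in Z$. Since every edge of $\gamma_q$ has its tail in $Z$, this piece lies in $G^+\setminus e'$. Repeat until $t$ is reached. Each piece is at least as long as the arc of $B_{e,e'}$ with the same ends.
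\end{proof}

\paragraph*{Running time.}
For each $u\in U_q$, apply Lemma~\ref{lem:msrp} with the single source $u$ to $G^+$ and to the reverse of $G^-$. These graphs depend only on $q$, and the two calls supply the weights of the arcs at $u$ for all $e$ and $e'$. Over all blocks there are at most $2\sum_q|U_q|=O(n^{1/4})$ calls, each taking $\Ot(n^{5/2})$ time.

For each pair $(e,e')$, run Dijkstra's algorithm on $B_{e,e'}$, which has size $O(L|U_q|)$. At most $Ln$ pairs have $e\in\gamma_q$. Over all blocks, these runs take
\[
\Ot\Bigl(\sum_qLn\cdot L|U_q|\Bigr)=\Ot(Ln^2)=\Ot(n^{11/4})
\]
time. This completes the proof of Theorem~\ref{thm:2frp}.\qed

\section{Concluding Remarks}

Lemmas~\ref{lem:rp}, \ref{lem:hub}, \ref{lem:kernel}, and~\ref{lem:alt} are all proved by cutting an arbitrary surviving path. None of them requires that path to be canonical, or even shortest, which is why no tie-breaking is needed.

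We have not improved the running times of~\cite{HT26a}. As in that paper, randomness enters only through multiple source replacement paths, and the gap between $\Ot(n^{11/4})$ and the conditional lower bound $n^{8/3-o(1)}$ of~\cite{VWX22} remains.

\end{document}
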